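# SL(m,ℂ)-equivariant tensor valuations without continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abardia-Evéquoz, Böröczky, Domokos and Kertész classified the continuous, $\mathrm{SL}(m,\mathbb C)$-equivariant and translation covariant tensor valuations on convex bodies. We determine when their classification holds for valuations that are defined only on polytopes and are merely bounded on the polytopes in some ball. It does so exactly if $m\ge3$ or the rank is at most one. Under measurability it fails for every positive rank. On convex bodies, we find infinitely many independent upper semicontinuous invariant valuations, and we extend the continuous classification to all finite dimensional representations of all non-compact unimodular groups that are transitive on rays.

## 1 Introduction

Let $\mathbb V$ be a real vector space of dimension $n\ge2$. We write $\mathcal K(\mathbb V)$ for the non-empty compact convex sets with the Hausdorff metric, and $\mathcal P(\mathbb V)$ for the polytopes among them. A map $Z$ from either family to a vector space is a *valuation* if
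$$Z(K\cup L)+Z(K\cap L)=Z(K)+Z(L)$$
whenever $K\cup L$ is convex. Since Hadwiger's characterization of the intrinsic volumes [10], a recurring question has been how much regularity such characterizations need.

Let $\mathbb T^r(\mathbb V)$ be the space of real symmetric tensors of rank $r$, viewed also as homogeneous polynomials on $\mathbb V^*$. A valuation $Z$ is *$G$-equivariant* if $Z(gK)=gZ(K)$ for $g\in G$. A $\mathbb T^r(\mathbb V)$-valued valuation is *translation covariant* if
$$Z(K+y)=\sum_{k=0}^r Z^{r-k}(K)\odot\frac{y^k}{k!}$$
with $\mathbb T^\rho(\mathbb V)$-valued valuations $Z^\rho$. The standard example is the moment tensor $M^r(K)=\frac1{r!}\int_Kx^r\,dx$, and $M^0=V$ is the volume.

Haberl and Parapatits [9] characterized $M^r$ for $G=\mathrm{SL}(n,\mathbb R)$, assuming only measurability on polytopes. Zeng and Cheng [21] recently treated that group without regularity assumptions. Knoerr [12] proved Hadwiger's theorem for measurable valuations on polytopes. For the complex group, the strongest result we know of is the following one from [1].

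**Theorem 1.1 (Abardia-Evéquoz, Böröczky, Domokos, Kertész).** *Let $m\ge2$. The continuous, $\mathrm{SL}(m,\mathbb C)$-equivariant and translation covariant valuations $\mathcal K(\mathbb C^m)\to\mathbb T^r(\mathbb C^m)$ are the multiples of $M^r$ if $r\ge1$, and the functions $c_1+c_2V$ if $r=0$.*

The proof in [1] uses Alesker's theory of continuous valuations on all convex bodies. Its authors regarded measurability and upper semicontinuity as out of reach of those tools. Our main result needs neither this theory nor the convex bodies.

**Theorem 1.2.** *Let $m\ge2$, $r\ge0$, and let $Z:\mathcal P(\mathbb C^m)\to\mathbb T^r(\mathbb C^m)$ be an $\mathrm{SL}(m,\mathbb C)$-equivariant and translation covariant valuation. Assume that*

*(a) $Z$ is bounded on the polytopes contained in some ball, and $m\ge3$ or $r\le1$; or*

*(b) $Z$ is continuous on $\mathcal P(\mathbb C^m)$.*

*Then $Z=cM^r$ if $r\ge1$, and $Z=c_1+c_2V$ if $r=0$.*

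Part (b) implies Theorem 1.1, because polytopes are dense. The range in (a) is exact. Moreover, in contrast to the real case, measurability is not enough.

**Theorem 1.3.** *Consider the Borel measurable, $\mathrm{SL}(m,\mathbb C)$-equivariant and translation covariant valuations $\mathcal P(\mathbb C^m)\to\mathbb T^r(\mathbb C^m)$.*

*(i) If $m=2$ and $r\ge2$, one of them is bounded on the polytopes in every ball and is not a multiple of $M^r$.*

*(ii) If $m\ge2$ and $r\ge1$, they form an infinite dimensional space.*

Ludwig and Reitzner [14] showed that the upper semicontinuous valuations on convex bodies invariant under translations and $\mathrm{SL}(n,\mathbb R)$ span a space of dimension three. This has no complex analogue either.

At almost every boundary point of a body $K\subset\mathbb C^m$ with interior, there is a second fundamental form $Q$. Let $\kappa=\det Q$. Let $\ell$ be the complex determinant of the Levi form $v\mapsto\frac12(Q(v)+Q(iv))$ on the complex tangent space. For $0\le\theta\le1$, put
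$$\Omega^r_\theta(K)=\frac1{r!}\int_{\partial K}x^r\,\kappa^{\frac{\theta}{2m+1}}\,\ell^{\frac{1-\theta}{m+1}}\,d\mathcal H^{2m-1},$$
and put $\Omega^r_\theta=0$ on lower dimensional sets. Thus $\Omega^0_1$ is the affine surface area, and $\Omega^0_0$ is a multiple of the total Fefferman measure [8, 5].

**Theorem 1.4.** *Let $m\ge2$.*

*(i) Every upper semicontinuous, $\mathrm{SL}(m,\mathbb C)$ and translation invariant valuation $\mathcal K(\mathbb C^m)\to\mathbb R$ equals $c_1+c_2V+\Omega$, where $\Omega\ge0$ vanishes on polytopes.*

*(ii) For each $r\ge0$, the $\Omega^r_\theta$ are linearly independent, Borel measurable, locally bounded, $\mathrm{SL}(m,\mathbb C)$-equivariant and translation covariant valuations. For $r=0$ they are upper semicontinuous.*

If continuity on convex bodies is kept, the group and the target can be generalized instead.

**Theorem 1.5.** *Let $G\subset\mathrm{SL}(\mathbb V)$ be closed, non-compact and transitive on the rays of $\mathbb V$, and let $W$ be a finite dimensional continuous representation of $G$. Let $Z:\mathcal K(\mathbb V)\to W$ be a continuous $G$-equivariant valuation such that the maps $y\mapsto Z(K+y)$ are polynomials of bounded degree. Then*
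$$Z(K)=w+\int_Kp(x)\,dx$$
*for a $G$-invariant $w\in W$ and a $G$-equivariant polynomial $p:\mathbb V\to W$.*

This covers, for instance, $\mathrm{Sp}(2m,\mathbb R)$, $\mathrm{Sp}(2k,\mathbb C)$ and $\mathrm{SL}(k,\mathbb H)$ with $k\ge2$. It fails for every compact group, because of the mean width. For Minkowski valuations and $\mathrm{SL}(n,\mathbb R)$, general representations were studied by Henkel and Wannerer [11].

Three questions are not settled here: whether measurability suffices on polytopes if $r=0$, the full list of bounded valuations if $m=2$ and $r\ge2$, and a description of all $\Omega$ in Theorem 1.4(i).

In Section 2 we reduce Theorem 1.2 to translation invariant valuations, and Section 3 develops the tools for these. Section 4 contains two estimates that exclude most ranks and degrees. The remaining cases are treated in Sections 5 and 6. Theorems 1.3, 1.4 and 1.5 are proved in Sections 7, 8 and 9.

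## 2 Proof of Theorem 1.2

The work lies in the following special case.

**Proposition 2.1.** *Theorem 1.2 holds for translation invariant $Z$. That is, under (a) or (b), $Z=0$ if $r\ge1$, and $Z=c_1+c_2V$ if $r=0$.*

**Proof of Theorem 1.2 based on Proposition 2.1.** The coefficients $Z^\rho$ are determined by $Z$. They are equivariant and translation covariant, with the same lower coefficients (see [1, Section 1]). For a fixed small $y\ne0$, the tensor $Z^{r-k}(P)\odot y^k$ is a fixed linear combination of $Z(P),Z(P+y),\dots,Z(P+ry)$. Multiplication by $y^k$ is injective, so each $Z^\rho$ satisfies (a) or (b). In particular, $Z^0=c_1+c_2V$.

Let $r\ge1$. After subtracting $c_2M^r$, we may assume that $Z^0=c_1$. For a polygon $P\subset\mathbb R^2\subset\mathbb C^m$, let $s(P)\in\mathbb C^2$ consist of the first two coordinates of $Z^1(P)$. Then $s(P+y)=s(P)+c_1y$ for $y\in\mathbb R^2$.

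A triangle with centroid $0$ is preserved by an element of order three of $\mathrm{SL}(2,\mathbb R)$, and a segment with midpoint $0$ is preserved by $-\mathrm{id}$. Neither map fixes a non-zero vector of $\mathbb C^2$. So on triangles and segments, $s$ is $c_1$ times the centroid. Cutting a triangle along a median $[a,b]$ gives $c_1(a-b)/6=0$, so $c_1=0$.

If $Z\ne0$, the non-zero $Z^\rho$ of least rank is now translation invariant and has $\rho\ge1$. This contradicts Proposition 2.1. $\square$

## 3 Translation invariant valuations on polytopes

Let $Z$ be a translation invariant valuation on $\mathcal P(\mathbb V)$ with values in a finite dimensional space, bounded on the polytopes in some ball. Continuity at $\{0\}$ implies this boundedness. We use the following results of Hadwiger and McMullen (see [16], [19, Chapter 6], [12, Section 3]).

- $Z$ satisfies the inclusion–exclusion principle.
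- $Z=Z_0+\dots+Z_n$, where $Z_j$ is a valuation homogeneous of degree $j$ for rational factors. Each $Z_j$ is a linear combination of small rational dilates of $Z$. So it inherits equivariance and continuity, and it is *bounded*, by which we mean bounded on the polytopes in every ball.
- $Z_j$ has a symmetric polarization $Z_j(P_1,\dots,P_j)$, which is Minkowski additive, translation invariant and bounded in each argument. Boundedness makes it homogeneous for real factors.
- $Z_0$ is constant, and $Z_n$ is a multiple of the volume.

From now on, $Z$ is bounded and homogeneous of degree $j\ge1$. Let $\mathcal L$ be the vector lattice of differences $h_P-h_Q$ of support functions of polytopes. These are the continuous, piecewise linear, positively homogeneous functions on $\mathbb V^*$. The polarization extends to a symmetric $j$-linear form on $\mathcal L$ that vanishes if one argument is linear. We identify $P$ with $h_P$. This point of view, and part (i) below, belong to the theory of the polytope algebra (compare Brion [7]).

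In the next lemma, $j-2$ fixed arguments are suppressed.

**Lemma 3.1.** *Let $j\ge2$ and $f,g,h\in\mathcal L$.*

*(i) If $fg=0$, then $Z(f,g)=0$.*

*(ii) For a segment $I$, the value $Z(I,h)$ depends only on $h|_{I^\perp}$.*

*(iii) Let $A$ be a triangle parallel to the plane $T$, and let $h$ vanish on $T^\perp$. For an edge $e$ of $A$, let $N_e\subset e^\perp$ be its normal cone. Let $f_e\in\mathcal L$ equal $h$ on $N_e$ and $0$ on $-N_e$. Then $Z(A,h)=\sum_eZ(e,f_e)$.*

*Proof.* (i) Taking positive and negative parts, we may assume that $f,g\ge0$. Choose a polytope $R$ such that $h_R+f=h_P$ and $h_R+g=h_Q$ are convex. Their minimum $h_R$ is convex. Hence $P\cup Q$ is convex, with support function $h_R+f+g$, and $P\cap Q=R$. The valuation property of $P\mapsto Z(P,P)$ now reads $2Z(f,g)=0$.

(ii) More generally, let $h$ vanish on the boundaries of the normal cones $N_v$ of the vertices $v$ of a polytope $P$. Then $h\mathbf 1_{N_v}\in\mathcal L$ and $(h_P-v)\,h\mathbf 1_{N_v}=0$. So $Z(P,h)=0$ by (i).

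(iii) By (ii), we may choose $f_e$ conveniently. Take $g_e\ge0$ in $\mathcal L$ that depends only on $\xi|_T$, is positive on $N_e\setminus T^\perp$, and vanishes outside a narrow wedge around $N_e$. Since $h$ is Lipschitz, we can take $f_e=\max(-Cg_e,\min(h,Cg_e))$ with $C$ large. Then $h-\sum_ef_e$ vanishes on every $N_e$, so $Z(A,h)=\sum_eZ(A,f_e)$ by the proof of (ii). Finally, $(h_A-h_e)f_e=0$, and (i) applies. $\square$

**Lemma 3.2.** *Let $j\ge2$ and $2j\ge n$. If $Z(I,P,\dots,P)=0$ for all segments $I$ and all polytopes $P$, then $Z=0$.*

*Proof.* By polarization, the form vanishes whenever one argument is a segment.

Let $S$ be a simplex. Iterating Hadwiger's canonical simplex decomposition [10] writes $Z((t_1+\dots+t_j)S)$ as a signed sum of terms $Z(t_1S_1+\dots+t_jS_j)$. Here the $S_k$ are simplices parallel to linearly independent subspaces. Comparing the coefficients of $t_1\cdots t_j$, it suffices to show that $Z(S_1,\dots,S_j)=0$. Since $2j\ge n$, either some $S_k$ is a point or a segment, or all are triangles.

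So consider $A=\operatorname{conv}(0,x_1,x_2)$ and $B=\operatorname{conv}(0,x_3,x_4)$ with independent $x_k$, and suppress the other arguments. By Lemma 3.1(iii), $Z(A,B)$ does not change if vectors of $\operatorname{lin}(x_1,x_2)$ are added to $x_3$ and $x_4$. The same holds with the roles of $A$ and $B$ exchanged. These block shears generate $\mathrm{SL}(4,\mathbb R)$, so $Z(-A,B)=Z(A,B)$. But $A+(-A)$ is a sum of three segments, so $Z(A,B)+Z(-A,B)=0$. $\square$

## 4 Two estimates

In Sections 4–6, $Z:\mathcal P(\mathbb C^m)\to\mathbb T^r(\mathbb C^m)$ is bounded, translation invariant, $\mathrm{SL}(m,\mathbb C)$-equivariant and homogeneous of degree $j$, where $1\le j\le2m-1$.

We identify the dual space with $\mathbb C^m$ through $\operatorname{Re}\sum\xi_kx_k$. Equivariance then says that
$$Z(h_1\circ g,\dots,h_j\circ g)=Z(h_1,\dots,h_j)\circ g\qquad(g\in\mathrm{SL}(m,\mathbb C)).\tag{1}$$
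Write $\xi=(\zeta,w)\in\mathbb C^{m-1}\times\mathbb C$.

The first estimate packs many copies of a local perturbation into one bounded polytope. Packing arguments of a similar kind appear in [14].

**Lemma 4.1.** *Let $h\in\mathcal L$ vanish outside $\{|\zeta|\le|w|\}$, and let $R$ be sufficiently large. For $0<\varepsilon<1$, put*
$$\Lambda=\{b\in R\varepsilon\,\mathbb Z[i]^{m-1}:|b|\le1\},\qquad\gamma_b(\zeta,w)=\big((\zeta-bw)/\varepsilon,\;w\big).$$
*Then $\varepsilon^2\sum_{b\in\Lambda}h\circ\gamma_b=h_P-h_Q$ for polytopes $P,Q$ in a ball independent of $\varepsilon$.*

*Proof.* Write $h=f-g$ with convex $f,g\in\mathcal L$. Let $d_b(\xi)$ be the length of the orthogonal projection of $\xi$ to the complex line $\mathbb C(b,1)$. This is the support function of a disc, so there is a convex $p_b\in\mathcal L$ with $|p_b-d_b|\le\varepsilon^2|\xi|$. Define
$$h_P=\max_{b\in\Lambda}\,(p_b+\varepsilon^2f\circ\gamma_b),\qquad h_Q=\max_{b\in\Lambda}\,(p_b+\varepsilon^2g\circ\gamma_b).$$
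Both functions are at most $C|\xi|$, where $C$ denotes constants depending only on $f$ and $g$.

The function $h\circ\gamma_b$ vanishes outside $U_b=\{|\zeta-bw|\le\varepsilon|w|\}$. Let $R\ge4$, so that these cones meet only at $0$. Outside all of them, $h_P=h_Q$.

Let $\xi\in U_b$, $b'\ne b$ and $\delta=|b-b'|\ge R\varepsilon$. Then $|\xi|\le3|w|$, and
$$|\xi|^2-d_b^2\le\varepsilon^2|w|^2,\qquad|\xi|^2-d_{b'}^2\ge\tfrac12|\zeta-b'w|^2\ge\tfrac18\delta^2|w|^2.$$
Hence $d_b-d_{b'}\ge\delta^2|w|/96$. For the indices $b$ and $b'$, the approximation errors and the terms involving $f$ and $g$ are at most $C\varepsilon\delta|w|\le C\delta^2|w|/R$ in absolute value. So if $R$ is large, both maxima are attained at the index $b$ throughout $U_b$. There $h_P-h_Q=\varepsilon^2h\circ\gamma_b$. $\square$

**Lemma 4.2.** *If $j(m+1)<2m(m-1)+r$, then $Z=0$.*

*Proof.* First let $h_1,\dots,h_j$ vanish outside $\{|\zeta|\le|w|\}$, and fix $\eta=(\zeta_0,0)\ne0$. The shears $(\zeta,w)\mapsto(\zeta-bw,w)$ lie in $\mathrm{SL}(m,\mathbb C)$ and fix $\eta$. So by (1),
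$$z_\varepsilon=Z(h_1\circ\gamma_b,\dots,h_j\circ\gamma_b)(\eta)$$
does not depend on $b$.

Insert the $j$ functions $\varepsilon^2\sum_bh_k\circ\gamma_b$ into $Z$. Terms involving different indices $b$ vanish by Lemma 3.1(i). Lemma 4.1 and boundedness give $|\Lambda|\,\varepsilon^{2j}|z_\varepsilon|\le C$. Since $|\Lambda|\ge c\,\varepsilon^{2-2m}$ with $c>0$, we get $|z_\varepsilon|\le C'\varepsilon^{2m-2-2j}$.

The map $\varepsilon^{(m-1)/m}\gamma_0$ lies in $\mathrm{SL}(m,\mathbb C)$ and multiplies $\eta$ by $\varepsilon^{-1/m}$. Thus (1) yields
$$|Z(h_1,\dots,h_j)(\eta)|=\varepsilon^{\frac{r+j(m-1)}m}|z_\varepsilon|\le C'\varepsilon^{\frac{2m(m-1)+r-j(m+1)}m}.$$
Letting $\varepsilon\to0$ shows that the left side is zero.

If the $h_k$ vanish outside $\{|\zeta|\le|w|/2\}$, this also applies to the $h_k\circ g$ for all $g$ near the identity. Then the polynomial $Z(h_1,\dots,h_j)$ vanishes on an open set, so it is zero. Using $\mathrm{SU}(m)$, the same holds whenever all $h_k$ are supported in a common narrow cone.

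Arbitrary $h_1,\dots,h_j$ are linear combinations of the hat functions of a fine simplicial fan. Expand $Z(h_1,\dots,h_j)$ accordingly. In each term, either two of the hat functions have product zero, or all are supported in a common narrow cone. So each term vanishes. $\square$

**Lemma 4.3.** *If $r(m-1)>2m-j$, then $Z=0$.*

*Proof.* Let $a=\operatorname{diag}(\lambda^{m-1},\lambda^{-1},\dots,\lambda^{-1})$ with $\lambda\to\infty$, and let $\eta=\operatorname{Re}x_1$. The polytope $aP$ meets $O(\lambda^{2m})$ cells of the cubical grid of mesh $\lambda^{-1}$. On each piece, $Z$ is $O(\lambda^{-j})$. By inclusion–exclusion,
$$\lambda^{r(m-1)}Z(P)(\eta)=Z(aP)(\eta)=O(\lambda^{2m-j}).$$
Hence $Z(P)(\eta)=0$ for all $P$. By equivariance, this holds for all $\eta$. $\square$

If $Z\ne0$, Lemma 4.2 gives $j\ge m$, and then Lemma 4.3 gives $r(m-1)\le m$. We record the outcome.

**Corollary 4.4.** *If $Z\ne0$, then $j\ge m$, and either $r\le1$ or $m=r=j=2$.*

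## 5 Real valued invariant valuations

We begin with a reduction that is also used for $r=1$. Let $j\ge m$, $I=[0,e_m]$ and
$$Y(P)=Z(I,P,\dots,P).$$
All segments are equivalent under $\mathrm{SL}(m,\mathbb C)$ and translations. So by Lemma 3.2, it suffices to prove $Y=0$.

By Lemma 3.1(ii), $Y$ is a valuation of degree $j-1$ on $\mathbb C^m/\mathbb Re_m=\mathbb C^{m-1}\times\mathbb R$. We use coordinates $(x,y)$ on this space.

Adding a complex linear function of $x$ to the last coordinate of $\mathbb C^m$ fixes $I$. These maps induce *all* real shears $(x,y)\mapsto(x,y+\varphi(x))$. The matrix $\operatorname{diag}(\lambda,\dots,\lambda,\lambda^{1-m})$, $\lambda>0$, multiplies $I$ by $\lambda^{1-m}$ and induces $a_\lambda(x,y)=(\lambda x,\lambda^{1-m}y)$. Let $P_0$ be the projection of $P$ to $\mathbb C^{m-1}\times\{0\}$.

**Lemma 5.1.** *Let $X$ be a bounded, translation and shear invariant valuation of degree $j-1$ on $\mathcal P(\mathbb C^{m-1}\times\mathbb R)$. For an affine function $\varphi\ge0$ on a polytope $Q\subset\mathbb C^{m-1}$, put*
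$$X(Q,\varphi)=X\big(\{(x,y):x\in Q,\ 0\le y\le\varphi(x)\}\big)-X(Q).$$
*This expression extends linearly to all affine $\varphi$, and $X(P)-X(P_0)$ is a signed sum of such terms.*

*Suppose also that $\lambda^{1-m}X(a_\lambda P)=\lambda^sX(P)$ for all $\lambda>0$ and all $P$. Then $X(P)=X(P_0)$ if $s=j-m$, and $X(P_0)=0$ if $s=j-2m$. For all other $s$, we have $X=0$.*

*Proof.* Cutting along the graph of $\varphi$ and shearing gives $X(Q,\varphi+\psi)=X(Q,\varphi)+X(Q,\psi)$. Boundedness gives linearity.

Subdivide $P_0$ into cells over which the upper and lower boundaries of $P$ are affine. Inclusion–exclusion and shearing give the signed sum. In particular, $X(P)-X(P_0)$ is multiplied by $t$ when the coordinate $y$ is multiplied by $t>0$. Therefore
$$\lambda^sX(P)=\lambda^{j-m}X(P_0)+\lambda^{j-2m}\big(X(P)-X(P_0)\big),$$
and we compare powers of $\lambda$. $\square$

Now let $r=0$. We prove $Z=0$ by induction on $m$. Lemma 5.1 applies to $Y$ with $s=0$. So $Y=0$ unless $j=m$, in which case $Y(P)=Y(P_0)$.

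### 5.1 Case $j=m\ge3$

The restriction of $Y$ to $\mathbb C^{m-1}$ is bounded, $\mathrm{SL}(m-1,\mathbb C)$-invariant and of degree $m-1$. It vanishes by induction.

### 5.2 Case $j=m=2$

Equivariance and $Y(P)=Y(P_0)$ give
$$Z([0,v],P)=\psi(\det(v,P))\qquad(v\in\mathbb C^2),\tag{2}$$
where $\psi$ is translation invariant and Minkowski linear on the polygons in $\mathbb C$. As $[0,-v]$ is a translate of $[0,v]$, the function $\psi$ is even. Put $k(u)=\psi([0,u])$. The difference body of a polygon is a translate of the sum of its edges. Hence $\psi(Q)=\frac12\sum_uk(u)$, the sum running over the edge vectors of $Q$. We have to show that $k=0$.

Let $B$ be a triangle in a complex line $L$. By (2) and Lemma 3.1(iii), $Z(B,P)$ depends only on $P$ modulo $L$. Let $g$ be $-\mathrm{id}$ on $L$ and $\mathrm{id}$ on a complementary complex line. Since $\det g=-1$ and $\psi$ is even, $Z(g\,\cdot,g\,\cdot)$ also satisfies (2). By Lemma 3.2, it equals $Z$.

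It follows that $Z(-B,P)=Z(B,P)$ for all $P$. So $Z(B,P)=\frac12\sum_uZ([0,u],P)$, where $u$ runs over the edge vectors of $B$. For a triangle $A$ with edge vectors $e$, this gives
$$Z(A,B)=\tfrac14\sum_{u,e}k(\det(u,e))=\tfrac12\sum_e\psi(\det(e,B)).\tag{3}$$

Let $\omega=e^{2\pi i/3}$, $\Delta=\operatorname{conv}(1,\omega,\omega^2)$ and $v=(-i,1)$. Choose $A\subset\mathbb R^2$ with counterclockwise edge vectors $e$ such that $\det(e,v)=1,\omega,\omega^2$. Put $B_+=\Delta v$ and $B_-=-\overline{B_+}$. Both triangles lie in complex lines, and $\det(e,B_\pm)=\pm\Delta$ for each edge $e$. By (3), $Z(A,B_+)=Z(A,B_-)$.

On the other hand, $B_+$ and $B_-$ have the same imaginary parts. So Lemma 3.1(iii) applies to $h=h_{B_+}-h_{B_-}$. A functional $\langle p,\det(e,\cdot)\rangle$, with $p\in\mathbb C$, belongs to $N_e$ exactly if $\operatorname{Re}p\le0$. By (2), each edge contributes the value of $\psi$ at
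$$(h_\Delta-h_{-\Delta})\,\mathbf 1_{\{\operatorname{Re}p\le0\}}=h_\Pi-h_{-\Delta}.$$
Here $\Pi=\operatorname{conv}(\pm\omega,\pm\omega^2)$ is a rectangle with sides $1$ and $i\sqrt3$. Hence $\psi(\Pi)=\psi(\Delta)$.

The same argument applies to $Z(c\,\cdot,c\,\cdot)$ for $|c|=1$, which replaces $k(u)$ by $k(c^2u)$. So the $\pi$-periodic function $\phi(t)=k(e^{it})$ satisfies
$$\phi(t)+\tfrac{\sqrt3}2\Big(\phi(t+\tfrac\pi2)-\phi(t+\tfrac\pi6)-\phi(t-\tfrac\pi6)\Big)=0.$$
On each six-point coset of $\frac\pi6\mathbb Z$ modulo $\pi$, this reads $(\mathrm{id}+\frac{\sqrt3}2M)\phi=0$ with an integer matrix $M$. The number $-2/\sqrt3$ is not an algebraic integer, so it is not an eigenvalue of $M$. Thus $\phi=0$, which completes the case $r=0$.

## 6 Valuations of positive rank

We first prove $Z=0$ for $r=1$, again by induction on $m$. Write $Y=(Y',Y'')\in\mathbb C^{m-1}\times\mathbb C$. The component $Y'$ satisfies the hypotheses of Lemma 5.1 with $s=1$. If $Y'=0$, then $Y''$ satisfies them with $s=1-m$. Since $m\le j\le2m-1$, we get $Y=0$ unless $j=m+1$.

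### 6.1 Case $r=1$, $j=m+1$, $m\ge3$

Here $Y'(P)=Y'(P_0)$. On $\mathbb C^{m-1}$, this is a bounded $\mathrm{SL}(m-1,\mathbb C)$-equivariant vector valuation of degree $m\le2(m-1)-1$. It vanishes by induction.

Let $X$ be the real or imaginary part of $Y''$. By Lemma 5.1, $X(P_0)=0$, and it suffices to show that $X(Q,\varphi)=0$.

The map $Q\mapsto X(Q,1)$ is a bounded valuation of degree $m-1$ on $\mathbb C^{m-1}$, invariant under translations and $\mathrm{SL}(m-1,\mathbb C)$. It vanishes by Section 5. So $X(Q,\varphi)$ depends only on the linear part $d\varphi$, say $X(Q,\varphi)=d\varphi(\beta(Q))$. Then $\beta$ is a bounded, translation invariant, $\mathrm{SL}(m-1,\mathbb C)$-equivariant vector valuation of degree $m$. It vanishes by induction.

### 6.2 Case $r=1$, $m=2$, $j=3$

By multilinearity, $Z$ is a polynomial on each closed cone of polytopes whose normal fans coarsen a given one. So $Z$ is weakly continuous. McMullen's representation of such valuations [17] gives, in degree $n-1$,
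$$Z(P)=\sum_F\mathcal H^3(F)\,f(u_F).$$
The sum runs over the facets, with outer unit normals $u_F$. The function $f:S^3\to\mathbb C^2$ is unique up to a real linear map. Evaluating $Z$ on the halves $[-1,1]^4\cap\{\langle u,\cdot\rangle\le0\}$ of a cube shows that $f$ is bounded.

Thus $\mathrm{SU}(2)$ acts by isometries on the affine space $f+\operatorname{Hom}_{\mathbb R}(\mathbb C^2,\mathbb C^2)$, with a bounded orbit. The circumcentre of the orbit is fixed, so we may assume that $f(ge_1)=gf(e_1)$ for $g\in\mathrm{SU}(2)$. A matrix in $\mathrm{SU}(2)$ depends real linearly on its first column. Hence $f$ is linear, and $Z=0$.

### 6.3 Case $m=r=j=2$

This is the only place where we assume continuity. Let $a=\operatorname{diag}(\lambda,\lambda^{-1})$ and $\eta=\operatorname{Re}x_1$. Then $Z(P)(\eta)=Z(\lambda^{-1}aP)(\eta)$. As $\lambda\to\infty$, the polytope $\lambda^{-1}aP$ tends to the projection of $P$ to $\mathbb Ce_1$. On that plane, $Z$ is a multiple of the area.

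By equivariance, there is a constant $c$ such that $Z(P)(\operatorname{Re}\xi)=c\,\mathcal H^2(\xi(P))$ for all complex linear functionals $\xi$. For $P=[0,1]^2\subset\mathbb R^2$, the right side is $c\,|\operatorname{Im}(\xi_1\bar\xi_2)|$. This is a quadratic form only if $c=0$.

**Proof of Proposition 2.1.** The components of degrees $1,\dots,2m-1$ vanish by Corollary 4.4 and Sections 5 and 6. The case $m=r=2$ is excluded under (a). What remains is $w_1+w_2V$, with invariant tensors $w_1,w_2$. The group is transitive on non-zero covectors, so these tensors vanish if $r\ge1$. $\square$

## 7 Discontinuous valuations on polytopes

The examples below specialize classical constructions: sums over faces weighted by external angles, and Hadwiger's sums over flags [10, 17].

On polytopes with at most $N$ vertices, they are definable functions of the vertices, in the structure generated by the semialgebraic sets and the arctangent. Preimages of open boxes are therefore $\sigma$-compact, which gives Borel measurability.

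**Proof of Theorem 1.3(i).** For a $2$-face $F$ parallel to a complex line $\mathbb Cu$ with $|u|=1$, let $\gamma(F,P)$ be the normalized external angle. Summing over all such faces, put
$$Z(P)=\sum_F\gamma(F,P)\,\big(u^2+(iu)^2\big)\odot\frac1{(r-2)!}\int_Fx^{r-2}\,d\mathcal H^2.$$

Fix a complex line $L$. Its contribution is a mean, over the unit normals $\eta\in L^\perp$, of an integral over the face of $P$ exposed by $\eta$. For all but finitely many $\eta$, that face lies in a translate of $L$. So each contribution is a valuation, and hence so is $Z$. It is translation covariant, and it is bounded because $\sum_F\gamma(F,P)\mathcal H^2(F)\le V_2(P)$.

An element $g\in\mathrm{SL}(2,\mathbb C)$ acts conformally on $\mathbb C^2/L$, so it preserves $\gamma(F,P)$. It multiplies $\mathcal H^2$ on $L$ by $|gu|^2$, and this factor cancels against the normalization of $u$. So $Z$ is equivariant. It does not vanish on all polygons in a complex line, whereas $M^r$ does. $\square$

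**Proof of Theorem 1.3(ii).** Let $n=2m$. Consider a chain of faces $F_0\subset\dots\subset F_n=P$ with $\dim F_k=k$. Choose vectors $v_k$ pointing from $F_{k-1}$ into $F_k$. The *sign* of the chain is the orientation of $(v_1,\dots,v_n)$. Call the chain *complex* if every $F_{2k}$ is parallel to a complex subspace. Its *phase* is then
$$\arg\det\nolimits_{\mathbb C}(v_1,v_3,\dots,v_{n-1})\in\mathbb R/\pi\mathbb Z,$$
which depends only on the directions of the faces. Summing over the complex chains of phase $\theta$, put
$$T^r_\theta(P)=\frac1{r!}\sum\operatorname{sign}\cdot F_0^{\,r}.$$
The sum is empty if $\dim P<n$. Clearly, $T^r_\theta$ is equivariant and translation covariant.

To see that it is a valuation, fix a complete real flag $E_k=\bigcap_{l>k}\ker\xi_l$, where $\xi_1,\dots,\xi_n$ is a positively oriented dual basis. For $\epsilon\in\{\pm1\}^n$, let $x_\epsilon(P)$ be the vertex found by maximizing $\epsilon_n\xi_n,\dots,\epsilon_1\xi_1$ in turn. Each map $P\mapsto x_\epsilon(P)^r$ is a valuation.

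In $\sum_\epsilon\epsilon_1\cdots\epsilon_n\,x_\epsilon(P)^r$, the terms for which some $\xi_k$ is constant on the current face cancel in pairs. The other terms correspond to the chains parallel to the flag, with their signs. Summing over the relevant flags proves the claim, since only finitely many flags contribute for each $P$.

Let $S=\operatorname{conv}(0,e_1,ie_1,\dots,e_m,ie_m)$. Its faces of positive dimension that are parallel to complex subspaces are the simplices $\operatorname{conv}(0,e_l,ie_l:l\in J)$. Indeed, if a face missing $0$ has complex direction, then $\sum z_l$ is constant on it. So its vertices are all real or all imaginary, and it is a point.

A complex chain of $S$ has phase $3\pi/4$ exactly if $F_1=[e_l,ie_l]$ for some $l$, and an even number of $F_3,F_5,\dots,F_{n-1}$ arise by adding an imaginary vertex. Its sign is then $+1$ if $F_0=e_l$ and $-1$ if $F_0=ie_l$. Hence
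$$T^r_{3\pi/4}(S)=\frac{2^{m-2}(m-1)!}{r!}\sum_{l=1}^m\big(e_l^r-(ie_l)^r\big)\ne0.$$

Multiplication by $e^{i\alpha}$ shifts phases by $m\alpha$, so every $T^r_\theta$ is non-zero. If their span were finite dimensional, finitely many polytopes would detect all its non-zero elements. But on each polytope, only finitely many $T^r_\theta$ are non-zero. $\square$

## 8 Upper semicontinuous valuations

**Proof of Theorem 1.4(i).** The closed sets $\{Z\ge-N\}$ cover the complete space $\mathcal K(\mathbb C^m)$. By Baire's theorem and upper semicontinuity, $Z$ is bounded near some polytope $Q$.

For a polytope $P$ in the unit ball, $Z(sQ+tP)$ is a polynomial of degree at most $2m$ in rational $s,t\ge0$ [16]. It is uniformly bounded near $(s,t)=(1,0)$, so by interpolation it is uniformly bounded at $(0,1)$. Theorem 1.2(a) gives $Z=c_1+c_2V$ on polytopes. Approximation by polytopes shows that $Z-c_1-c_2V\ge0$. $\square$

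The next proof follows familiar lines for affine surface area and concave curvature integrals [15, 20, 13].

**Proof of Theorem 1.4(ii).** Let $f=\kappa^{\theta/(2m+1)}\ell^{(1-\theta)/(m+1)}$. Let $g\in\mathrm{SL}(m,\mathbb C)$, let $\nu$ be the unit normal at a boundary point, and put $t=|g^{-*}\nu|$. Then $g$ multiplies the area element by $t$. Its complex determinant on the complex tangent space has modulus $t$, and the second fundamental form of $gK$ pulls back to $Q/t$. So $\kappa$ and $\ell$ are multiplied by $t^{-(2m+1)}$ and $t^{-(m+1)}$. Hence $f\,d\mathcal H^{2m-1}$ is invariant, which gives equivariance. Translation covariance is clear.

By Minkowski's determinant inequality, $\kappa^{1/(2m-1)}$ and $\ell^{1/(m-1)}$ are concave and non-decreasing in $Q\ge0$. So is $f$, which is homogeneous in $Q$ of degree
$$\beta=\theta\,\frac{2m-1}{2m+1}+(1-\theta)\,\frac{m-1}{m+1}\in(0,1).$$
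The $\Omega^0_\theta$ are positive on balls and have the distinct degrees $2m-1-\beta$. So they are linearly independent, and by covariance so are the $\Omega^r_\theta$.

It remains to show that $\int_{\partial K}\rho f\,d\mathcal H^{2m-1}$ is a locally bounded, upper semicontinuous valuation for each continuous $\rho\ge0$. Indeed, every coordinate of $\Omega^r_\theta$ is a difference of two such integrals.

A partition of unity in $\nu$ splits the integral into finitely many terms
$$\int_D\Phi(y,u,\nabla u,\nabla^2u)\,dy.$$
Here $D$ is the projection of $K$ to a hyperplane, and the convex function $u$ describes the lower boundary of $K$. The function $\Phi\ge0$ is continuous and vanishes for large $|\nabla u|$. It is concave, non-decreasing and $\beta$-homogeneous in its last argument. These terms vanish if $\dim K<2m$.

The integral $\int_{\partial K}\operatorname{tr}Q$ is at most a constant times $V_{2m-2}(K)$. So by Hölder's inequality, a Borel set $E\subset D$ contributes at most $C|E|^{1-\beta}$, uniformly for $K$ in a ball. This proves local boundedness.

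If $K\cup L$ is convex, the lower boundary functions of $K\cup L$ and $K\cap L$ are the minimum and the maximum of those of $K$ and $L$. The first and second derivatives of two convex functions agree almost everywhere on the set where the functions agree. This proves the valuation property.

Finally, let $K_k\to K$ and $\delta>0$. By the theorems of Egorov and Lusin, there is a compact $E\subset\operatorname{int}D$ with $|D\setminus E|<\delta$ and the following properties. On $E$, the functions $\nabla u$ and $\nabla^2u$ are continuous, and $\nabla u_k\to\nabla u$ uniformly. Moreover, the singular part of the Hessian measure of $u$ vanishes on $E$. For large $k$, the set $D_k\setminus E$ contributes at most $C(2\delta)^{1-\beta}$.

For $\sigma>0$, put $H=\nabla^2u+\sigma\,\mathrm{id}$. Monotonicity and concavity give, almost everywhere on $E$,
$$\Phi(y,u_k,\nabla u_k,\nabla^2u_k)\le\Phi(y,u_k,\nabla u_k,H)+\langle B_k,\nabla^2u_k-\nabla^2u\rangle,$$
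where $B_k$ is the derivative of $\Phi(y,u_k,\nabla u_k,\cdot)$ at $H$. The $B_k$ converge uniformly to a continuous positive semidefinite field $B$.

The Hessian measures of the $u_k$ are positive semidefinite and converge weakly to that of $u$ in $\operatorname{int}D$. Approximating $B\mathbf 1_E$ from above by continuous fields shows that the integral over $E$ of the last term has upper limit at most $0$. Letting $\sigma\to0$ and then $\delta\to0$ proves upper semicontinuity. $\square$

## 9 Other groups and representations

Let $G$ be as in Theorem 1.5. Its identity component $G^0$ is transitive on rays. It is not compact, since otherwise $G$ would preserve the inner product that $G^0$ determines up to a factor.

The group $G^0$ contains a compact subgroup $H$ that is transitive on rays. For $n\ge3$, this is Montgomery's theorem on simply connected homogeneous spaces [18]. For $n=2$, we have $G=\mathrm{SL}(2,\mathbb R)$. In particular, $G$ is transitive on the rays of $\mathbb V^*$.

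**Lemma 9.1.** *Let $U$ be a finite dimensional continuous representation of $G$. Every equivariant map $\Psi:\mathbb V^*\setminus\{0\}\to U$ that is positively homogeneous of negative degree vanishes.*

*Proof.* The Lie algebra of $G$ acts irreducibly, so it is reductive. Its centre consists of traceless elements of a division algebra, so it generates a compact group. The semisimple part is therefore non-compact and contains $\mathfrak{sl}(2,\mathbb R)$. This gives a non-trivial homomorphism $\mathrm{SL}(2,\mathbb R)\to G$.

Choose a highest weight vector $\xi\in\mathbb V^*$ of positive weight. Then $\Psi(\xi)$ is fixed by the upper unipotent subgroup and has negative weight. In a finite dimensional representation, this forces $\Psi(\xi)=0$. Transitivity on rays completes the proof. $\square$

**Proof of Theorem 1.5.** We use induction on the degree in $y$. The derivative of $Z(K+y)$ at $y=0$ is a continuous equivariant valuation with values in $\mathbb V^*\otimes W$, and it is zero or has smaller degree. So it equals $c+\int_Kq$, with $c$ and $q$ equivariant. Symmetry of second derivatives gives $q=dp$ for an equivariant polynomial $p$. After subtracting $\int_Kp$, we may assume that
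$$Z(K+y)=Z(K)+c(y).$$

Let $s$ be the Steiner point for an $H$-invariant inner product. Then $Z-c\circ s$ is translation invariant and $H$-equivariant. By Alesker's irreducibility theorem [2] and averaging over $H$, it is a limit of valuations given by the volume and by integrals over the normal cycle of translation invariant, $H$-equivariant forms. Such a form is determined by its value at one point. So these valuations form a finite dimensional space, which must contain $Z-c\circ s$. This argument is due to Alesker and Bernig (see [1, Section 3]).

The volume and $s$ are also integrals over the normal cycle. Hence $Z(K)=\int_{\mathrm{nc}(K)}\omega$ for a smooth $W$-valued $(n-1)$-form $\omega$ on $\mathbb V\times\mathbb P_+(\mathbb V^*)$.

Let $\tau=D\omega$ be its Rumin differential. This is a closed $n$-form, and $D$ commutes with contact transformations. By the kernel theorem of Bernig and Bröcker [6] (see also [3, 4]), $\tau$ depends only on $Z$, and $\tau=0$ exactly if $Z$ is constant. Therefore $\tau$ is translation invariant and $G$-equivariant.

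Pull $\tau$ back to $\mathbb V\times(\mathbb V^*\setminus\{0\})$. Its part of bidegree $(j,n-j)$ is an equivariant map
$$\Psi_j:\mathbb V^*\setminus\{0\}\to\Lambda^j\mathbb V^*\otimes\Lambda^{n-j}\mathbb V\otimes W.$$
The pullback is invariant under dilations of $\xi$, so $\Psi_j$ is homogeneous of degree $j-n$. By Lemma 9.1, $\Psi_j=0$ for $j<n$. Since $\tau$ is closed, $\Psi_n$ is constant. Thus $\tau$ is the Rumin differential belonging to $w'V$ for an invariant $w'\in W$, and $Z-w'V$ is constant. $\square$
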